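\documentclass[11pt, letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{A single Vietoris-Rips complex recovers a tame stratified set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Hausmann and Latschev, a closed Riemannian manifold is homotopy
equivalent to the Vietoris-Rips complex, at any small scale, of every good
enough sample. For singular sets, the known guarantees either restrict the
singularities or recover homology only as the image of a map between two
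complexes. We prove that the theorems of Hausmann and Latschev hold for every
compact semialgebraic or subanalytic set, and for every compact set definable in
an o-minimal structure. The sampling condition is the same for all these sets:
at a small scale $r$, the error may be as large as $r^3$. The exponent $3$ is
optimal. We also show that for semialgebraic sets of bounded complexity, with no
assumption on feature size, the Vietoris-Rips complex has the homotopy type of
the offset at all but a bounded number of dyadic scales. As an application, we
recover local homology from a single pair of Vietoris-Rips complexes.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The Vietoris-Rips complex $\rips_r(P)$ of a data set $P$ consists of the finite
subsets of $P$ of diameter at most $r$. It is the standard construction of
topological data analysis, largely because it uses only pairwise distances. Its
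classical justification consists of two theorems. Hausmann \cite{hausmann}
proved that $\rips_r(M)$ is homotopy equivalent to $M$ if $M$ is a closed
Riemannian manifold and $r$ is small. Latschev \cite{latschev} proved that $M$
may be replaced by any metric space close enough to it in the Gromov-Hausdorff
distance.

Many spaces of interest are stratified sets rather than manifolds, and there
have been several extensions of these theorems. Attali, Lieutier and Salinas
\cite{als} and Kim et al.\ \cite{kim} treat subsets of $\R^n$ of positive reach
and, under quantitative restrictions, of positive $\mu$-reach. A cusp has
neither. Majhi \cite{majhi} treats metric graphs, and Komendarczyk, Majhi and
Tran \cite{kmt} treat spaces of curvature bounded above. For embedded sets with
corners, these two papers replace the Euclidean distance on the sample by a path
distance.

For more general sets one uses two scales. Chazal and Oudot \cite{co} recover
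the homology of a set of positive weak feature size as the image of a map
between two Vietoris-Rips complexes. Following work on local homology inference
\cite{bendich,skraba,dey}, Mileyko \cite{mileyko} recovers the local homology of
a stratified set, away from the boundaries of its strata, as the image of a map
between two pairs of such complexes. The scales in that result depend on the set
in a way that is not explicit in general. Such theorems do not identify the
homotopy type of any one complex, which could contain many short-lived spurious
cycles.

This leaves two basic questions. Is a single Vietoris-Rips complex of a good
sample of a singular set homotopy equivalent to that set? If so, how should the
scale be chosen? For unions of balls, questions of this kind are handled by the
critical point theory of the distance function \cite{ccl}. Vietoris-Rips
complexes are more delicate. Even for an ellipse there is an interval of scales
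at which arbitrarily dense samples give a different homotopy type from the
complex of the whole ellipse \cite{aar}.

We answer both questions for all tame sets. Our contributions are as follows.
\begin{enumerate}
\item We introduce \emph{star-shaped scales} of a compact set, and show that the
Vietoris-Rips filtration of a sample changes only by collapses across such
scales (Theorem \ref{thm:collapse}).
\item We prove that a set definable in an o-minimal structure is star-shaped at
all but finitely many dyadic scales (Theorem \ref{thm:star}). This gives the
theorems of Hausmann and Latschev for every compact definable set, for Euclidean
or Riemannian ambient distances and with Gromov-Hausdorff noise (Theorem
\ref{thm:main}).
\item We show that the number of exceptional dyadic scales is bounded in terms
of the complexity of the set alone (Theorem \ref{thm:family}).
\item We show that error proportional to the scale is allowed for polyhedra and
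for unions of manifolds in general position, however sharp their angles (Theorem
\ref{thm:linear}).
\item We recover local homology from one pair of complexes, without passing to
an image (Theorem \ref{thm:local}).
\end{enumerate}
Theorem \ref{thm:main} and the examples in Proposition \ref{prop:sharp} have the
following consequence, in which $d_H$ is the Hausdorff distance.

\begin{corollary}\label{cor:intro}
Let $K\subset\R^n$ be a non-empty compact set that is semialgebraic,
subanalytic, or definable in an o-minimal structure. There is $r_0>0$ such that
$\rips_r(P)$ is homotopy equivalent to $K$ whenever $P\subset\R^n$ satisfies
$$
d_H(P,K)<\e\quad\text{ and }\quad \e^{1/3}\leq r\leq r_0 .
$$
The exponent $1/3$ cannot be increased, even for semialgebraic plane curves.
\end{corollary}

Thus the choice $r=\e^{1/3}$ eventually works for every tame set. It does not
depend on the dimension, the number of strata, or any \L{}ojasiewicz exponent.
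Moreover, no bar of the persistence barcode, however short, is born or dies in
the range $(\e^{1/3},r_0]$. To our knowledge, even the case $P=K$ is new for
general semialgebraic sets.

The proof builds on three known ideas. Pushing the point farthest from a center
toward that center is the crushing argument of \cite{hausmann,latschev}.
Removing simplices in order of size by examining their links is used in
\cite{als,zaremsky}. Estimating the length of a definable curve of bad points is
familiar from Kurdyka's gradient inequality \cite{kurdyka}. The main new
observation is that a tame set is nearly star-shaped in every small ball,
provided that the center is allowed to lie very far outside the ball. Such a
distant center still suffices to collapse the link of an edge.

Section \ref{sec:prelim} collects notation and background. Section
\ref{sec:star} defines star-shaped scales and proves the collapsing theorem.
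Section \ref{sec:classes} applies it to several classes of stratified sets and
shows that the results are sharp. Section \ref{sec:conclusion} lists some
remaining questions. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation and problem description}
We write $|\cdot|$ for the Euclidean norm and $\dist(z,K)$ for the Euclidean
distance from $z$ to $K$. The open and closed Euclidean $t$-neighborhoods of a
set or a point are denoted by $B_t(\cdot)$ and $D_t(\cdot)$. The letter $K$
always stands for a non-empty compact subset of $\R^n$. Homology has arbitrary
coefficients.

Fix a smooth Riemannian metric $g$ on $\R^n$ that is Euclidean outside a compact
set, and let $d$ be its distance function. Fix $\lambda\geq1$ with
$\lambda^{-1}|v|\leq g_x(v,v)^{1/2}\leq\lambda|v|$ for all $x$ and $v$. Then $d$
and the Euclidean distance differ by a factor of at most $\lambda$. The main
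case is the Euclidean metric, for which $\lambda=1$.

\begin{definition}
Let $\e>0$. An $\e$-sample of $K$ is a set $P$ with a symmetric function
$d_P:P\times P\to[0,\infty)$ vanishing on the diagonal, and a map $\pi:P\to K$,
such that
$$
|d_P(p,q)-d(\pi p,\pi q)|\leq\e\quad\text{for all }p,q\in P,
$$
and every point of $K$ is within $d$-distance $\e$ of some point of $\pi(P)$.
\end{definition}

The set $P$ may be infinite, and $d_P$ need not satisfy the triangle inequality.
A metric space at Gromov-Hausdorff distance less than $\e$ from $(K,d)$ is a
$2\e$-sample, and so is a subset of $(\R^n,d)$ at Hausdorff distance less than
$\e$ from $K$. The set $K$ is an $\e$-sample of itself for every $\e$.

The complex $\rips_r(P)$ consists of the finite subsets of $P$ on which
$d_P\leq r$. It does not depend on $\pi$. (Our $r$ is twice the scale used in
\cite{mileyko}.) We do not distinguish a complex from its geometric realization.

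\subsection{Two simple homotopy considerations}
The first is the two-out-of-six property. If in a sequence of maps
$X_0\to X_1\to X_2\to X_3$ both composites of two consecutive maps are homotopy
equivalences, then so is $X_1\to X_2$, since it has a left and a right homotopy
inverse.

The second concerns the flag complex of a finite graph. A vertex $p$ is
\emph{dominated} by a vertex $q\neq p$ if $p$ and all its neighbors are adjacent
or equal to $q$. Deleting a dominated vertex is a collapse \cite{bm}. The link
of an edge $ab$ is the flag complex on the common neighbors of $a$ and $b$. If
this link is collapsible, then deleting the edge and all simplices containing it
is also a collapse.

\subsection{Vietoris-Rips complexes and offsets}
Let $\sigma:\rips_r(P)\to\R^n$ be the map that equals $\pi$ on the vertices and
is affine on each simplex. Put $C=10\lambda^2$. The next lemma, proved in the
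Appendix, reduces our problem to showing that the filtration $\rips_r(P)$ does
not change over a range of scales.

\begin{lemma}\label{lem:compare}
Let $P$ be an $\e$-sample of $K$, and let $r\geq C\e$.
\begin{enumerate}
\item If the inclusions $B_{r/C}(K)\subset B_{Cr}(K)$ and
$\rips_r(P)\subset\rips_{C^2r}(P)$ are homotopy equivalences, then so is
$\sigma:\rips_r(P)\to B_{Cr}(K)$.
\item Let $K$ be a neighborhood retract and $r_2>0$. There is $r_0\in(0,r_2)$,
independent of $P$ and $\e$, such that if $r\leq r_0$ and
$\rips_r(P)\subset\rips_{r_2}(P)$ is a homotopy equivalence, then
$\rips_r(P)\simeq K$.
\end{enumerate}
\end{lemma}

\subsection{Tame sets}
Throughout, \emph{definable} refers to an arbitrary o-minimal expansion of the
real field. Semialgebraic sets are definable in each such structure, and compact
subanalytic sets are definable in $\R_{\mathrm{an}}$. A family $\{K_\alpha\}$ is
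definable if $\{(\alpha,x)\,|\,x\in K_\alpha\}$ is. For example, the compact
subsets of the unit ball that can be described by a given number of polynomials
of a given degree form a definable family. We use the following standard facts
\cite{vdd,vddm}.
\begin{itemize}
\item[(T1)] From a definable family of non-empty sets one can choose a point in
each set, definably in the parameter.
\item[(T2)] A definable function is $C^1$ on each cell of some cylindrical cell
decomposition. For a definable family of functions of one variable, each domain
splits into a uniformly bounded number of points and open intervals on which the
function is $C^1$ and monotone. Both decompositions can be made compatible with
finitely many given definable sets.
\item[(T3)] Compact definable sets are triangulable, hence neighborhood
retracts. Any finite definable partition of such a set is refined by a definable
Whitney stratification.
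\item[(T4)] (Hardt triviality.) Let $f_\alpha:X_\alpha\to\R$ be a definable
family of continuous functions. There are finite sets $H_\alpha\subset\R$, of
bounded size and definable in $\alpha$, such that $f_\alpha$ is a trivial
fibration over each component of $\R-H_\alpha$.
\end{itemize}
Apply (T4) to $\dist(\cdot,K_\alpha)$ for a definable family of compact sets. It
shows that $B_s(K_\alpha)\subset B_t(K_\alpha)$ is a homotopy equivalence if
$s>0$ and $[s,t]$ misses $H_\alpha$. If $(0,t]$ misses $H_\alpha$, then
$K_\alpha\subset B_t(K_\alpha)$ is one too. Indeed, for small $s$ a retraction
$B_s(K_\alpha)\to K_\alpha$ is homotopic to the inclusion within
$B_t(K_\alpha)$, and two-out-of-six applies.

\section{Star-shaped scales}
\label{sec:star}

\subsection{The definition}
If $K$ is star-shaped about $c$, the homothety $y\mapsto y+\eta(c-y)$ maps $K$
into itself. We ask for an approximate version of this property on each ball of
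radius comparable to $r$.

\begin{definition}\label{def:star}
The set $K$ is $(\delta,\rho)$-star-shaped at scale $r$ if for every $x\in K$
and every $\eta\in(0,\frac12]$ there is a point $c\in D_\rho(x)$ such that
\begin{equation}\label{eq:star}
\dist\big(y+\eta(c-y),K\big)\leq\delta\eta r
\quad\text{for all } y\in K\cap D_{2\lambda r}(x).
\end{equation}
\end{definition}

The center $c$ need not lie in $K$, and $\rho$ may be much larger than $r$. For
example, consider the cusp formed by the graphs of $0$ and $t^m$ over $[0,1]$.
Near the place where the branches are $r$ apart, a suitable center is the
intersection of their tangent lines. Its distance from that place is of order
$r^{1/m}$.

\subsection{Collapsing across star-shaped scales}
We use the distance to the center as a height function. The following lemma says
that, near an edge of length $r$, each sufficiently high sample point can be
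moved down without losing any of its lower neighbors.

\begin{lemma}\label{lem:dominate}
There is $\delta\in(0,\frac12]$, depending only on $g$, with the following
property. Suppose that $r\leq\rho\leq\delta$, that $K$ is
$(\delta,\rho)$-star-shaped at scale $r$, and that $P$ is an $\e$-sample of $K$
with $\e\leq\delta^2r^3/\rho^2$. Let $a,b\in P$ satisfy $d_P(a,b)=r$, and let
$U=\{p\in P\,|\,d_P(p,a)\leq r\}$. Then there is a function $h:P\to\R$ such that
for every $p\in U$ with $h(p)\geq\max\{h(a),h(b)\}$ there is $p^*\in P$
satisfying
\begin{enumerate}
\item $h(p^*)<h(p)$;
\item $d_P(p^*,z)<r$ for every $z\in U$ with $d_P(p,z)\leq r$ and
$h(z)\leq h(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constants implied by $O(\cdot)$ depend only on $g$. Put $x=\pi a$ and
$\eta=\delta r^2/\rho^2$, so that
$$
\eta\leq\delta,\qquad \e\leq\delta\eta r,\qquad \eta\rho\leq\delta r,\qquad
\eta^2\rho^2=\delta\eta r^2 .
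$$
Let $c$ be the center that Definition \ref{def:star} provides for $x$ and
$\eta$. Write $\|v\|=g_x(v,v)^{1/2}$, and define $h(p)=\|\pi p-c\|$. Note that
$\pi(U)\subset D_{2\lambda r}(x)$.

Take $p$ as in the statement, and put $y=\pi p$ and $y_1=y+\eta(c-y)$. By
\eqref{eq:star} and the density of $\pi(P)$, there is $p^*\in P$ such that
$y^*=\pi p^*$ satisfies
\begin{equation}\label{eq:near}
\|y^*-y_1\|=O(\delta\eta r).
\end{equation}
Since $\|y-c\|=O(\rho)$, we have $\|y^*-y\|=O(\eta\rho)$. In particular, $y_1$
and $y^*$ are within $O(r)$ of $x$.

We have $h(a)+h(b)\geq\|\pi a-\pi b\|\geq\lambda^{-2}(r-\e)$, so
$h(p)\geq r/(4\lambda^2)$. By \eqref{eq:near},
$h(p^*)\leq(1-\eta)h(p)+O(\delta\eta r)$. This proves (1) if $\delta$ is small
enough.

Now let $z$ be as in (2), and put $w=\pi z$. Expanding the square and using
$\|w-c\|\leq\|y-c\|$, we get
\begin{align*}
\|y_1-w\|^2&=(1-\eta)\|y-w\|^2+\eta\|w-c\|^2-\eta(1-\eta)\|y-c\|^2\\
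&\leq(1-\eta)\|y-w\|^2+\eta^2\|y-c\|^2 .
\end{align*}
The last term is $O(\delta\eta r^2)$. Together with \eqref{eq:near}, this gives
\begin{equation}\label{eq:flat}
\|y^*-w\|^2\leq(1-\eta)\|y-w\|^2+O(\delta\eta r^2).
\end{equation}
It remains to pass from $\|\cdot\|$ to $d$. The function
$E(u,v)=d(u,v)^2-\|u-v\|^2$ is smooth on a neighborhood of $(x,x)$ of uniform
size, has uniformly bounded third derivatives there, and has zero $2$-jet at
$(x,x)$. So within distance $O(r)$ of $(x,x)$ we have $E=O(r^3)$ and
$\nabla E=O(r^2)$. Since $r\leq\rho\leq\delta$, both
$$
|E(y^*,w)-E(y,w)|=O(r^2\eta\rho)\quad\text{ and }\quad \eta|E(y,w)|=O(\eta r^3)
$$
are $O(\delta\eta r^2)$. Hence \eqref{eq:flat} and $d(y,w)\leq r+\e$ yield
$$
d(y^*,w)^2\leq(1-\eta)d(y,w)^2+O(\delta\eta r^2)
\leq\big(1-\eta+O(\delta\eta)\big)r^2 .
$$
Therefore
$d_P(p^*,z)\leq d(y^*,w)+\e\leq\big(1-\frac{\eta}{2}+O(\delta\eta)\big)r$, which
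is less than $r$ if $\delta$ is small enough.
\end{proof}

From now on, $\delta$ is the constant of Lemma \ref{lem:dominate}. We call a
scale $r$ \emph{admissible} for $(K,\e)$ if there is $\rho\in[r,\delta]$ such
that
\begin{equation}\label{eq:admissible}
K\text{ is }(\delta,\rho)\text{-star-shaped at scale }r
\quad\text{ and }\quad 2\e\leq\delta^2r^3/\rho^2 .
\end{equation}

\begin{theorem}\label{thm:collapse}
Let $P$ be an $\e$-sample of $K$, and suppose that every scale in $[r_1,r_2]$ is
admissible for $(K,\e)$. Then the inclusion
$\rips_{r_1}(P)\subset\rips_{r_2}(P)$ is a homotopy equivalence. If $P$ is
finite, then $\rips_{r_2}(P)$ collapses onto $\rips_{r_1}(P)$.
\end{theorem}
\begin{proof}
We first prove the collapse for any finite $2\e$-sample $P$. Delete the edges of
length in $(r_1,r_2]$ one at a time, longest first. Suppose that the edge $ab$,
of length $r$, is next. The current graph contains all pairs with $d_P<r$ and no
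pair with $d_P>r$. We must show that the link $L$ of $ab$ in its flag complex is
collapsible.

Take $U$ and $h$ from Lemma \ref{lem:dominate}. The points $a$, $b$ and all
vertices of $L$ belong to $U$. Let $e$ be an endpoint of the edge with
$h(e)=\max\{h(a),h(b)\}$. Suppose that $p$ is either $e$ or a vertex of $L$ with
$h(p)>h(e)$. Part (2) of the lemma applies to $z=a$ and $z=b$, so
$d_P(p^*,a)<r$ and $d_P(p^*,b)<r$. As $d_P(a,b)=r$, the point $p^*$ is neither
$a$ nor $b$. Hence it is a vertex of $L$.

Now delete from $L$ the vertices with $h>h(e)$, in order of decreasing $h$. When
the turn of $p$ comes, $p^*$ is still present and differs from $p$, by part (1).
All remaining vertices have height at most $h(p)$, so part (2) shows that $p^*$
is adjacent or equal to $p$ and to each of its remaining neighbors. Thus $p$ is
dominated, and its deletion is a collapse.

At the end we are left with the vertices of $L$ of height at most $h(e)$. One of
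them is $e^*$. All of them are neighbors of $e$, so by part (2) they are
adjacent or equal to $e^*$. The remaining complex is a cone, and therefore $L$
is collapsible.

Finally, let $P$ be any $\e$-sample. Since $K$ is compact, every finite subset
of $P$ lies in a finite subset that is a $2\e$-sample. Every compact subset of a
simplicial complex lies in a finite subcomplex. So the finite case shows that
$\rips_{r_1}(P)\subset\rips_{r_2}(P)$ is a weak equivalence, and Whitehead's
theorem completes the proof.
\end{proof}

\section{Star-shaped scales of certain classes of stratified sets}
\label{sec:classes}

\subsection{Definable sets}
By an \emph{octave} we mean an interval $[t,2t]$ with $t>0$.

\begin{theorem}\label{thm:star}
Let $\{K_\alpha\}$ be a definable family of non-empty compact subsets of a fixed
ball, and let $\rho>0$. Let $Z_\alpha$ be the set of $r\in(0,1]$ such that
$K_\alpha$ is not $(\rho,\rho)$-star-shaped at scale $r$. Then $Z_\alpha$ is
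covered by a number of octaves that is bounded independently of $\alpha$.
\end{theorem}
\begin{proof}
The idea is to follow the bad points as the scale varies. Their own motion
supplies the center that was assumed not to exist.

The sets $Z_\alpha$ form a definable family. All choices below are made
definably in $(\alpha,r)$ by (T1), and we omit $\alpha$ from the notation. For
$r\in Z$, choose $x(r)\in K$ and $\eta=\eta(r)\in(0,\frac12]$ for which no
center exists. Put $r'=(1-\eta)r$ and $Z'=\{r\in Z\,|\,r'\in Z\}$. For
$r\in Z'$, consider the candidate center
$$
c(r)=x(r)+\frac{x(r')-x(r)}{\eta}.
$$
If $r\in Z'$ and $|x(r')-x(r)|\leq\rho\eta$, then $c(r)\in D_\rho(x(r))$. In
this case we can choose $y(r)\in K\cap D_{2\lambda r}(x(r))$ with
\begin{equation}\label{eq:bad}
\dist\big(y(r)+\eta(c(r)-y(r)),K\big)>\rho\eta r .
\end{equation}
For all other $r\in Z$, put $y(r)=x(r)$. Write $y(r)=x(r)+r\,u(r)$, so that
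$|u(r)|\leq2\lambda$ on $Z$.

For $r\in Z'$, a direct computation gives
$$
y(r)+\eta(c(r)-y(r))=x(r')+r'u(r).
$$
On the other hand, $x(r')+r'u(r')=y(r')$ belongs to $K$. So \eqref{eq:bad}
implies $|u(r')-u(r)|>\rho\eta$. Hence the map $w=(x,u):Z\to\R^{2n}$, which is
bounded uniformly in $\alpha$, satisfies
\begin{equation}\label{eq:moves}
|w(r')-w(r)|>\rho\,\eta(r)\quad\text{for all } r\in Z' .
\end{equation}

By (T2), $Z$ is a union of a uniformly bounded number of points and open
intervals $I$ with the following properties. On $I$, the map $w$ is $C^1$, its
coordinates are monotone, and either $r|\dot w(r)|>\rho/2$ everywhere or
$r|\dot w(r)|\leq\rho/2$ everywhere.

In the first case, $\frac{\rho}{2}\int_I dr/r$ is at most the length of the
curve $w|_I$. This length is uniformly bounded, because the coordinates of $w$
are bounded and monotone. So $I$ is covered by a bounded number of octaves.

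In the second case, suppose that $[r/2,r]\subset I$. Then $r'\in I$, so
$r\in Z'$, and
$$
|w(r')-w(r)|\leq\frac{\rho}{2}\log\frac{1}{1-\eta}\leq\rho\eta .
$$
This contradicts \eqref{eq:moves}. So $I$ lies in a single octave.
\end{proof}

We can now prove the reconstruction theorem, first in a form that involves no
feature size.

\begin{theorem}\label{thm:family}
Let $\{K_\alpha\}$ be a definable family of non-empty compact subsets of a fixed
ball, and let $A\geq1$. There are an integer $N$ and a definable family of
non-empty sets $E_\alpha\subset(0,1]$, each covered by $N$ octaves, with the
following property. Let $r\in(0,1]-E_\alpha$, and let $P$ be an $\e$-sample of
$K_\alpha$ with $\e\leq Ar^3$. Then
$\sigma:\rips_r(P)\to B_{Cr}(K_\alpha)$ is a homotopy equivalence, and
$$
\rips_r(P)\simeq B_r(K_\alpha).
$$
If $r<\inf E_\alpha$, then $K_\alpha\subset B_{Cr}(K_\alpha)$ is also a homotopy
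equivalence.
\end{theorem}
\begin{proof}
Choose $\rho\in(0,\delta]$ with $\delta^2/\rho^2\geq2A$, and then
$\rho_1\in(0,\rho]$ with $A\rho_1^2\leq1/C$. Let $Z_\alpha$ be given by Theorem
\ref{thm:star} for this $\rho$, and let $H_\alpha$ be given by (T4) for the
function $\dist(\cdot,K_\alpha)$. Define
$$
F_\alpha=Z_\alpha\cup H_\alpha\cup[\rho_1,\infty),\qquad
E_\alpha=\{r\in(0,1]\,|\,[r/C,C^2r]\cap F_\alpha\neq\emptyset\}.
$$
The sets $E_\alpha$ form a definable family, contain $1$, and are covered by a
bounded number of octaves.

Let $r\in(0,1]-E_\alpha$. Every $s\in[r,C^2r]$ satisfies $s\leq\rho$,
$s\notin Z_\alpha$, and
$$
2\e\leq2As^3\leq\delta^2s^3/\rho^2 .
$$
Since $\rho\leq\delta$, the scale $s$ is admissible. By Theorem
\ref{thm:collapse}, $\rips_r(P)\subset\rips_{C^2r}(P)$ is a homotopy
equivalence. The interval $[r/C,Cr]$ misses $H_\alpha$, so the inclusions
between the offsets with radii in this interval are homotopy equivalences. Also,
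$\e\leq Ar^3\leq r/C$. Lemma \ref{lem:compare}(1) now gives the first two
claims. If $r<\inf E_\alpha$, then $(0,Cr]$ misses $H_\alpha$, which gives the
last one.
\end{proof}

For semialgebraic subsets of the unit ball with the Euclidean distance, $N$
depends only on $A$, $n$, and the number and degrees of the defining
polynomials. The coefficients affect the positions of the exceptional octaves,
but not the bound on their number.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a non-empty compact definable set, and let $A\geq1$. There
is $r_0>0$ such that for every $r\in(0,r_0]$ and every $\e$-sample $P$ of $K$
with $\e\leq Ar^3$,
$$
\rips_r(P)\simeq K .
$$
The inclusion $\rips_r(P)\subset\rips_{r_0}(P)$ is a homotopy equivalence, and
it comes from a collapse if $P$ is finite. In particular, $\rips_r(K)\simeq K$
for all $r\in(0,r_0]$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:family} to the family consisting of $K$ alone. The set
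$E$ is covered by finitely many octaves, so we can take $0<r_0<\inf E$. The
proof of that theorem shows that every scale in $[r,r_0]$ is admissible, so
Theorem \ref{thm:collapse} gives the statement about the inclusion.
\end{proof}

Taking $A=2$ gives the positive part of Corollary \ref{cor:intro}. Theorem
\ref{thm:main} also holds for the complex defined by the strict inequality
$d_P<r$. That complex is the union of the $\rips_s(P)$ with $r/2\leq s<r$, and
these are covered by the theorem with $8A$ in place of $A$.

The theorem applies as well to a compact subanalytic subset $K$ of a real
analytic manifold $M$ with a smooth Riemannian metric. Embed $M$ analytically in
some $\R^n$, and choose $g$ so that, near $K$, it extends the metric of $M$ and
makes $M$ totally geodesic. Then $d$ agrees with the distance of $M$ on nearby
points of $K$, and only such distances enter the complexes. For $K=M$ we get
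back the theorems of Hausmann and Latschev.

\subsection{Locally polyhedral sets}
Call $K$ \emph{locally polyhedral} if each of its points has an open
neighborhood $V\subset\R^n$ and a $C^1$ diffeomorphism $\varphi$ of $V$ onto an
open subset of $\R^n$ such that $\varphi(K\cap V)=\Pi\cap\varphi(V)$ for some
compact polyhedron $\Pi$. Examples are polyhedra, smooth manifolds with corners,
and finite unions of closed submanifolds in general position. Such sets need not
be definable. For them the center can be found close by, as we show in the
Appendix.

\begin{lemma}\label{lem:poly}
If $K$ is locally polyhedral, there are $C_1\geq1$ and $r_2>0$ such that $K$ is
$(\delta,C_1r)$-star-shaped at every scale $r\leq r_2$.
\end{lemma}

\begin{theorem}\label{thm:linear}
If $K$ is locally polyhedral, there are $\kappa,r_0>0$ such that
$\rips_r(P)\simeq K$ for every $r\in(0,r_0]$ and every $\e$-sample $P$ of $K$
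with $\e\leq\kappa r$.
\end{theorem}
\begin{proof}
We may assume that $C_1r_2\leq\delta$. Put
$\kappa=\min\{\delta^2/(2C_1^2),1/C\}$. If $\e\leq\kappa r$, then every
$s\in[r,r_2]$ satisfies \eqref{eq:admissible} with $\rho=C_1s$. The set $K$ is
compact and locally contractible, hence a neighborhood retract \cite[Theorem
A.7]{hatcher}. The claim follows from Theorem \ref{thm:collapse} and Lemma
\ref{lem:compare}(2).
\end{proof}

\subsection{Local homology}
In the rest of this section, $d$ is the Euclidean distance. To apply Theorem
\ref{thm:family} to the complement of a ball, we need to know that this
complement is well sampled. That follows from the next lemma, which is proved in
the Appendix.

\begin{lemma}\label{lem:push}
Let $K$ be definable. There is a definable function $R_0:K\to(0,\infty)$ such
that for all $x\in K$ and $0<s<R_0(x)$ the following hold.
\begin{enumerate}
\item The inclusion $K-B_s(x)\subset K-\{x\}$ is a homotopy equivalence.
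\item If $y\in K$, $|y-x|=s$ and $0<t\leq s$, then there is $y'\in K$ with
$|y'-x|=s+t$ and $|y'-y|\leq2t$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:local}
Every non-empty compact definable set $K\subset\R^n$ has a definable Whitney
stratification $\st$ with the following property. Let $L$ be a compact subset of
a stratum. For every sufficiently small $R>0$ there is $\e_0>0$ such that
$$
H_*\big(\rips_r(P),\rips_r(P-B_R(p))\big)\approx H_*(K,K-\{x\}),
\qquad r=\e^{1/3},
$$
whenever $P\subset\R^n$, $d_H(P,K)<\e<\e_0$, $p\in P$, $x\in L$ and $|p-x|<\e$.
\end{theorem}
\begin{proof}
The case of a one-point set is trivial. Otherwise the sets $K_{x,R}=K-B_R(x)$,
for $x\in K$ and $0<R<\frac12\mathrm{diam}\,K$, form a definable family of
non-empty compact sets. Apply Theorem \ref{thm:family}, with $A=10$, to this
family and to $K$. Let $r_0(x,R)>0$ be the smaller of the infima of the two
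exceptional sets. This is a definable function.

By (T2), there is a cylindrical decomposition of the parameter set such that
$r_0$ is continuous on each cell and $R_0$ is continuous on each base cell
$X\subset K$. The lowest cell over $X$ has the form $\{0<R<f(x)\}$, with $f$
continuous and positive. Let $\st$ be a Whitney stratification refining the base
cells. Take any $R>0$ smaller than the minima of $f$ and $R_0/2$ on $L$. Then
$r_0(\cdot,R)$ has a positive minimum on $L$. Choose $\e_0\leq R/4$ so that
$\e_0^{1/3}$ is below this minimum.

Put $P'=P-B_R(p)$. We claim that $d_H(P',K_{x,R})\leq5\e$. Each $q\in P'$ is
within $\e$ of a point $y\in K$ with $|y-x|>R-2\e$. By Lemma \ref{lem:push}(2),
$y$ is within $4\e$ of $K_{x,R}$. Conversely, the same lemma shows that each
$y\in K_{x,R}$ is within $4\e$ of a point $y'\in K$ with $|y'-x|\geq R+2\e$. A
point of $P$ at distance less than $\e$ from $y'$ belongs to $P'$. This proves
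the claim.

So we can choose $\pi:P\to K$ that moves points by at most $5\e$ and maps $P'$
into $K_{x,R}$. This map makes $P$ a $10\e$-sample of $K$ and $P'$ a
$10\e$-sample of $K_{x,R}$. By Theorem \ref{thm:family}, the maps of pairs
$$
\big(\rips_r(P),\rips_r(P')\big)\xrightarrow{\ \sigma\ }
\big(B_{Cr}(K),B_{Cr}(K_{x,R})\big)\longleftarrow(K,K_{x,R})
$$
are homotopy equivalences on each member of the pair. The five lemma and Lemma
\ref{lem:push}(1) complete the proof.
\end{proof}

\subsection{Sharpness}
Neither the exponent nor the tameness assumption in Theorem \ref{thm:main} can
be dispensed with. Both examples below use the fact that $H_1$ is non-trivial if
some edge lies on a cycle of the $1$-skeleton and belongs to no triangle.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item For an integer $m\geq2$, let $K_m\subset\R^2$ be the union of the graphs
of $0$ and $t^m$ over $[0,1]$. This set is contractible. For every small $r>0$
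there is a finite set $P\subset\R^2$ with $d_H(P,K_m)\leq2m^2r^{3-2/m}$ and
$H_1(\rips_r(P))\neq0$.
\item There is a contractible compact Whitney stratified set $K\subset\R^2$ such
that $H_1(\rips_r(K))\neq0$ for arbitrarily small $r>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\e=2m^2r^{3-2/m}$, and take $r$ so small that $2\e\leq r\leq\frac12$.
Define $t$ by $t^m=r+2\e$. Let $P$ consist of a finite $\e$-dense subset of
$K_m$ and the two points $a=(t,\e)$ and $b=(t,r+\e)$. Then $d_H(P,K_m)\leq\e$,
and $ab$ is an edge of $\rips_r(P)$. If the finite subset is dense enough, this
edge lies on a cycle that follows the two branches through the origin.

The lower branch is at distance at least $r+\e$ from $b$. The upper branch lies
above its tangent line at $(t,t^m)$. The slope $k$ of this line satisfies
$k^2\leq4m^2r^{2-2/m}=2\e/r$. So the distance from $a$ to the upper branch is at
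least
$$
\frac{r+\e}{\sqrt{1+k^2}}\geq\frac{r(1+\e/r)}{\sqrt{1+2\e/r}}>r .
$$
Thus $a$ and $b$ have no common neighbor.

(2) Let $f$ be a smooth function on $[0,1]$ that is flat at $0$, positive
elsewhere, and equal to $r_j=2^{-j^2-10j}$ on
$I_j=[2^{-2j-1},2^{-2j}]$ for each $j\geq1$. Let $K$ be the union of the graphs
of $0$ and $f$. It is an arc. The two open branches and their three endpoints
form a Whitney stratification, because both branches are smooth up to their
ends. If $t$ is the midpoint of $I_j$, the points $(t,0)$ and $(t,r_j)$ span an
edge of $\rips_{r_j}(K)$ that lies on a cycle, and they have no common neighbor.
\end{proof}

Given $\gamma>1/3$, choose $m$ with $\gamma(3-2/m)>1$. Part (1) then shows that
the scale $r=\e^\gamma$ fails for some sample of $K_m$ for every small $\e$.
This completes the proof of Corollary \ref{cor:intro}.

\section{Conclusion}
\label{sec:conclusion}
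A compact tame set is nearly star-shaped at every small scale, and this forces
the Vietoris-Rips filtration of its samples to evolve by collapses. As a result,
one complex at scale $\e^{1/3}$ has the right homotopy type, and one pair of
complexes has the right local homology. Proposition \ref{prop:sharp} shows that
no such single-scale theorem holds for all Whitney stratified sets, which is the
generality of the two-scale result of \cite{mileyko}.

Several questions remain. The threshold $r_0$ necessarily depends on $K$, and we
have not estimated it or the bound $N$ of Theorem \ref{thm:family}. Our examples
of sharpness use noise, so a better exponent may be possible for samples
contained in $K$. Finally, Lemma \ref{lem:dominate} relies on the ambient metric
being Riemannian. We do not know whether Theorem \ref{thm:main} holds for other
norms, or for the intrinsic path metric of a singular set.

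\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $s\geq\e$. The image under $\pi$ of a simplex of $\rips_s(P)$ has Euclidean
diameter at most $2\lambda s$. So $\sigma$ maps $\rips_s(P)$ into $B_{Cs}(K)$.

Choose a finite subset $P_0\subset P$ that is a $2\e$-sample. The balls
$B_{3\lambda s}(\pi p)$, $p\in P_0$, cover $B_s(K)$. If two of them meet, the
corresponding points have $d_P\leq7\lambda^2s$. A subordinate partition of
unity, read as barycentric coordinates, therefore defines a map
$\nu_s:B_s(K)\to\rips_{Cs}(P)$.

The composite $\sigma\nu_s$ moves points by less than $3\lambda s$. So it is
linearly homotopic to the inclusion $B_s(K)\subset B_{C^2s}(K)$. Next, let $\xi$
be a point of a simplex $\tau$ of $\rips_s(P)$. The vertices that carry
$\nu_{Cs}\sigma(\xi)$ are within $d_P$-distance
$\lambda(3\lambda C+2\lambda)s+\e\leq C^2s$ of the vertices of $\tau$, and they
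span a simplex of $\rips_{C^2s}(P)$. So $\nu_{Cs}\sigma$ is linearly homotopic
to the inclusion $\rips_s(P)\subset\rips_{C^2s}(P)$.

Part (1) follows by applying two-out-of-six to
$$
B_{r/C}(K)\xrightarrow{\ \nu_{r/C}\ }\rips_r(P)\xrightarrow{\ \sigma\ }
B_{Cr}(K)\xrightarrow{\ \nu_{Cr}\ }\rips_{C^2r}(P).
$$
For part (2), let $\theta$ be a retraction of a neighborhood of $K$ onto $K$.
Choose $r_0\leq r_2/C^2$ so small that $\theta$ is defined on $B_{Cr_0}(K)$ and
each segment $[z,\theta(z)]$ with $z\in B_{Cr_0}(K)$ lies in $B_{r_2/C}(K)$.
Consider
$$
K\xrightarrow{\ \nu_{r/C}\ }\rips_r(P)\xrightarrow{\ \theta\sigma\ }
K\xrightarrow{\ \nu_{r_2/C}\ }\rips_{r_2}(P).
$$
The first composite is homotopic to $\theta|_K$, which is the identity. The
second is homotopic to $\nu_{r_2/C}\sigma$, and hence to the inclusion. Again
two-out-of-six applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
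By compactness, it suffices to consider points $x$ in a compact subset of the
domain of one chart $\varphi$. All estimates below are uniform in such $x$.

Fix a triangulation of $\Pi$, and consider the closed simplices that meet
$\varphi(K\cap D_{2\lambda r}(x))$. All of them are within $O(r)$ of
$\varphi(x)$. For small $r$ they have a common point, since there are only
finitely many collections of simplices and each simplex is compact. By Hoffman's
bound \cite{hoffman}, the distance from a point to a given non-empty polyhedron
$\{Mz\leq v\}$ is at most a constant times the largest violation of its
inequalities. So there is a common point $\tilde c$ with
$|\tilde c-\varphi(x)|=O(r)$. Put
$$
c=x+D\varphi(x)^{-1}(\tilde c-\varphi(x)),
$$
so that $|c-x|\leq C_1r$ for a constant $C_1\geq1$.

For $y\in K\cap D_{2\lambda r}(x)$, the curve
$\gamma(t)=\varphi^{-1}\big(\varphi(y)+t(\tilde c-\varphi(y))\big)$,
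$0\leq t\leq1$, lies in $K$. By the uniform continuity of the derivatives of
$\varphi$ and $\varphi^{-1}$, we have $\dot\gamma(t)=c-y+o(r)$ as $r\to0$. Hence
$|\gamma(\eta)-y-\eta(c-y)|\leq\eta\cdot o(r)$, which gives \eqref{eq:star} for
small $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
Apply (T4) to the functions $y\mapsto|y-x|$ on $K$. Part (1) holds for every $s$
smaller than all positive elements of $H_x$.

The failure of (2) is a definable condition on $(x,s)$. So it is enough to show
that, for fixed $x$, part (2) holds for all small $s$. Suppose not. By
o-minimality it then fails for all small $s$, and by (T1) we can choose
counterexamples $y(s)$ and $t(s)$ definably. Write $y(s)=x+s\,u(s)$, with
$|u(s)|=1$. By (T2), on some interval $(0,s_0)$ the map $u$ is $C^1$ with
monotone coordinates, and either $s|\dot u|>1$ everywhere or $s|\dot u|\leq1$
everywhere. The first option is impossible, because $u$ has finite length. Hence
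$|\dot y|\leq2$ on $(0,s_0)$. For $s<s_0/2$, the point $y'=y(s+t(s))$ then
satisfies the conclusion of (2), a contradiction.
\end{proof}

\end{document}
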